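\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm,geometry,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gon}{gon}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{The gonality conjecture for graphs without a large block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a signed form of Jacobi inversion on a finite graph: given a basis of cycles and a sign for each of them, every divisor class of the appropriate degree is a signed sum of one vertex from each cycle. We deduce a numerical criterion for translates of the loci of effective classes to meet in the finite Jacobian.

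We then apply the criterion to Baker's gonality conjecture, which predicts that a finite graph of genus $g$ has a divisor of positive rank and degree at most $\lfloor (g+3)/2\rfloor$. We prove the conjecture for all graphs whose blocks have genus at most $2g/5$, with no other assumption on the blocks.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A smooth projective curve of genus $g$ is a cover of the projective line of degree at most $\lfloor (g+3)/2\rfloor$. This bound goes back to Riemann, and it is the case of pencils in the existence theorem of Brill--Noether theory \cite{KL}. When the curve degenerates to a nodal curve in a family with regular total space, line bundles on the generic fiber specialize to divisor classes on the dual graph. Baker and Norine \cite{BN} defined a rank for these classes, so that a finite graph $G$ also has a gonality $\gon(G)$, the least degree of a divisor of positive rank. Baker proposed that the classical bound survives.

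\begin{conjecture}[{\cite[Section~3]{baker}}]\label{conj}
Every graph $G$ of genus $g$ satisfies $\gon(G)\leq\lfloor (g+3)/2\rfloor$.
\end{conjecture}

The bound is known for \emph{metric} graphs, where a divisor may have points in the interior of the edges. Baker deduced this from the case of curves, and it was later studied by means of morphisms to trees by Cools--Draisma \cite{CD} and Draisma--Vargas \cite{DV}. Conjecture~\ref{conj} is therefore a question of integrality. It does not follow formally from the metric case, because van Dobben de Bruyn, Smit and van der Wegen \cite{DSW} found graphs whose gonality exceeds that of the associated metric graph.

For finite graphs, the conjecture was proved in genus at most $5$ by Atanasov--Ranganathan \cite{AR}. Approximate forms of Brill--Noether existence were obtained by Manjunath \cite{M22,M26} for dense and for well-connected graphs. Closest to the present paper are the cases of chains of loops \cite{CDPR,pflueger} and of cactus graphs \cite{phan}. There every \emph{block} (maximal connected subgraph without a cut vertex) has genus at most $1$, so its Jacobian is completely understood. Pflueger--Solomon \cite{PS} study the Brill--Noether theory of chains that also contain suitable blocks of genus $2$.

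In our main result the blocks are arbitrary, and their genus may be a fixed proportion of the total.

\begin{theorem}\label{mainthm}
Let $G$ be a graph of genus $g$, and let $\beta$ be the largest genus of a block of $G$. Then
\[
\gon(G)\leq 1+\left\lceil\max\left(\frac g2,\frac{5\beta}{4}\right)\right\rceil .
\]
In particular, Conjecture~\ref{conj} holds for $G$ if $\beta\leq 2g/5$. If no block contains more than two cut vertices of $G$, the conjecture holds for $G$ as soon as $\beta\leq\lceil g/2\rceil$.
\end{theorem}

The proof is given in Section~\ref{sec:gonality}. The hypothesis $\beta\leq 2g/5$ is unchanged when edges are subdivided, so the result holds for all integer edge lengths, and the bound is attained (Remark~\ref{rem:attained}). We do not prove Conjecture~\ref{conj} in general. In particular, Theorem~\ref{mainthm} gives no information on a graph that consists of a single block.

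The divisor that we construct lives on one central block. Each of the remaining parts of $G$ requires its class to lie in a translate of a locus $W_e$ of effective classes on that block, so we need to know when such translates meet. On the Jacobian of a curve it is enough that their codimensions add up to at most the genus. The Jacobian of a graph is a finite group, where intersection theory is not available. We prove the following substitute.

\begin{theorem}\label{introintersect}
Let $G$ be a graph of genus $g$, and let $X_1,\ldots,X_k\subseteq\Pic^d(G)$ be translates of $W_{g-c_1}(G),\ldots,W_{g-c_k}(G)$, where $0\leq c_i\leq g$. If
\[
c_1+c_2+2c_3+4c_4+\cdots+2^{k-2}c_k\leq g,
\]
then $X_1\cap\cdots\cap X_k$ is nonempty.
\end{theorem}

This follows from Theorem~\ref{intersect}. For two translates the condition is the classical one, and it is optimal on suitable subdivisions of every graph (Remark~\ref{rem:sharp}). That case comes from Theorem~\ref{inversion}, which we call \emph{signed Jacobi inversion}: if $\gamma_1,\ldots,\gamma_g$ are independent cycles and $\varepsilon_1,\ldots,\varepsilon_g$ are signs, then every divisor of degree $\sum\varepsilon_i$ is equivalent to $\sum\varepsilon_iv_i$ for some vertices $v_i\in\gamma_i$.

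When all signs are positive, this recovers the effectivity of classes of degree $g$, proved in \cite{BN} and refined by the theory of break divisors in \cite{MZ,ABKS}. With mixed signs it is the analogue of the surjectivity of the difference maps of a curve \cite[Chapter~V]{ACGH}. Our proof combines two known ideas. The first is to let one point move on each cycle and to conclude by a topological argument, as is done with the ovals of a real curve (see for example \cite{gabard}). The second is to round the resulting real solution, using the total unimodularity of the incidence matrix. For effective divisors, the passage from a metric graph to a finite one is in \cite{HKN}. The point here is that rounding is also possible when points of both signs are present.

\section{Notation}\label{sec:notation}

A \textbf{graph} $G$ is finite and connected. It may have multiple edges, but no loop edges. We write $V=V(G)$ and $E=E(G)$ for its sets of vertices and edges. Its \textbf{genus} is $|E|-|V|+1$.

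We fix an orientation of each edge $e$, with tail $e^-$ and head $e^+$, and define linear maps
\[
\partial\colon\R^E\to\R^V,\quad \partial e=e^+-e^-,
\qquad
\delta\colon\R^V\to\R^E,\quad (\delta f)(e)=f(e^+)-f(e^-).
\]
The space $H_1(G,\R)=\ker\partial$ has dimension equal to the genus. The maps $\partial$ and $\delta$ are adjoint for the standard inner products, so the orthogonal complement of $H_1(G,\R)$ is the image of $\delta$.

A \textbf{divisor} is an element of $\Z^V$. Its \textbf{degree} is the sum of its entries, and it is \textbf{effective} if these are nonnegative. Since $G$ is connected, $\partial(\Z^E)$ is the group of all divisors of degree zero. Two divisors are \textbf{equivalent}, written $D\sim D'$, if $D-D'=\partial\delta F$ for some $F\in\Z^V$. The operator $\partial\delta$ is the Laplacian, so this is the usual chip-firing equivalence.

We denote by $\Pic^d(G)$ the set of classes of degree $d$. Its cardinality is the number of spanning trees of $G$, by the matrix-tree theorem. For $d\geq0$, we denote by $W_d(G)\subseteq\Pic^d(G)$ the set of classes of effective divisors. A \textbf{translate} of $W_d(G)$ is a set of the form $[A]+W_d(G)$, for a divisor $A$ of any degree.

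A divisor $D$ has \textbf{positive rank} if $D-v$ is equivalent to an effective divisor for every $v\in V$. The \textbf{gonality} $\gon(G)$ is the least degree of such a divisor. Note that $\lfloor(g+3)/2\rfloor=\lceil g/2\rceil+1$.

A \textbf{block} of $G$ is a maximal connected subgraph that has no cut vertex of its own. Thus a separating edge is a block of genus $0$. We use the following standard facts (see \cite[Section~3.1]{diestel}). Every edge and every cycle lies in exactly one block. The bipartite incidence graph between the vertices and the blocks of $G$ is a tree. The genus of $G$ is the sum of the genera of its blocks.

\section{Combinatorial preparation: moving along cycles and rounding}\label{sec:prep}

Here we prove the two lemmas behind signed Jacobi inversion. Lemma~\ref{real} solves the problem with points that may lie inside the edges, and Lemma~\ref{rounding} will be used to move these points to vertices. Throughout the section, $G$ is a graph of genus $g$.

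Let $\gamma$ be a cycle of length $\ell$ in $G$, with a chosen direction and starting vertex. We list its vertices as an $\ell$-periodic sequence $(u_k)_{k\in\Z}$. Let $a_k\in\Z^E$ be the edge of $\gamma$ traversed from $u_k$ to $u_{k+1}$, taken with the sign for which $\partial a_k=u_{k+1}-u_k$. The class of the cycle is $[\gamma]=a_0+\cdots+a_{\ell-1}\in H_1(G,\R)$.

\begin{definition}\label{def:path}
The \textbf{path} of $\gamma$ is the continuous map $P_\gamma\colon\R\to\R^E$ determined by $P_\gamma(0)=0$ and by
\begin{equation}\label{eq:path}
P_\gamma(k+x)=P_\gamma(k)+x\,a_k\qquad\text{for } k\in\Z \text{ and } 0\leq x\leq1 .
\end{equation}
\end{definition}

For all $k\in\Z$ and $t\in\R$, the definition gives
\begin{equation}\label{eq:props}
P_\gamma(k)\in\Z^E,\qquad \partial P_\gamma(k)=u_k-u_0,\qquad P_\gamma(t+\ell)=P_\gamma(t)+[\gamma].
\end{equation}

We say that cycles $\gamma_1,\ldots,\gamma_g$ form a \textbf{basis of cycles} if their classes are a basis of $H_1(G,\R)$. The fundamental cycles of a spanning tree are an example.

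\begin{lemma}\label{real}
Let $\gamma_1,\ldots,\gamma_g$ be a basis of cycles, let $\varepsilon_1,\ldots,\varepsilon_g\in\{\pm1\}$, and let $z\in\R^E$. Then there exist $t\in\R^g$ and $f\in\R^V$ such that
\[
z+\sum_{i=1}^g\varepsilon_iP_{\gamma_i}(t_i)=\delta f .
\]
\end{lemma}

\begin{proof}
Let $\pi\colon\R^E\to H_1(G,\R)$ be the orthogonal projection. Its kernel is the image of $\delta$, so we are looking for a zero of the map
\[
\Phi\colon\R^g\to H_1(G,\R),\qquad \Phi(t)=\pi\Big(z+\sum_i\varepsilon_iP_{\gamma_i}(t_i)\Big).
\]
Let $\ell_i$ be the length of $\gamma_i$, and set $\Lambda(t)=\sum_i\varepsilon_it_i[\gamma_i]/\ell_i$. By hypothesis, $\Lambda$ is a linear isomorphism from $\R^g$ to $H_1(G,\R)$.

By \eqref{eq:props}, the continuous map $R=\Phi-\Lambda$ has period $\ell_i$ in the variable $t_i$, for each $i$. Hence it is bounded, and $-\Lambda^{-1}\circ R$ sends a sufficiently large closed ball of $\R^g$ into itself. Brouwer's theorem gives a point with $t=-\Lambda^{-1}(R(t))$, which means that $\Phi(t)=0$.
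\end{proof}

\begin{lemma}\label{rounding}
Let $z\in\Z^E$, and let each of $b_1,\ldots,b_m\in\Z^E$ be an edge or the negative of an edge, with repetitions allowed. Suppose that
\[
\delta f=z+\sum_{i=1}^mx_ib_i
\]
for some $f\in\R^V$ and $x_1,\ldots,x_m\in[0,1]$. Define $F\in\Z^V$ by $F(v)=\lfloor f(v)\rfloor$. Then there exist $y_1,\ldots,y_m\in\{0,1\}$ such that
\[
\delta F=z+\sum_{i=1}^my_ib_i .
\]
\end{lemma}

\begin{proof}
Each $b_i$ involves only one edge, so we can treat the edges separately. Fix $e\in E$. Let $p$ be the number of indices with $b_i=e$, and let $q$ be the number of indices with $b_i=-e$. The hypothesis implies
\[
-q\leq(\delta f)(e)-z(e)\leq p .
\]
The number $(\delta f)(e)-(\delta F)(e)$ is a difference of two elements of $[0,1)$, so its absolute value is less than $1$. Therefore the integer $n=(\delta F)(e)-z(e)$ satisfies $-q-1<n<p+1$, that is, $-q\leq n\leq p$.

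If $n\geq0$, set $y_i=1$ for $n$ of the indices with $b_i=e$. If $n<0$, set $y_i=1$ for $-n$ of the indices with $b_i=-e$. Set $y_i=0$ for all other indices with $b_i=\pm e$. Then the required equality holds in the coordinate $e$.
\end{proof}

\section{Signed Jacobi inversion}\label{sec:inversion}

We now combine the two lemmas to obtain Theorem~\ref{inversion}. The later sections only use it through Corollary~\ref{difference}.

\begin{theorem}\label{inversion}
Let $G$ be a graph of genus $g$, let $\gamma_1,\ldots,\gamma_g$ be a basis of cycles, and let $\varepsilon_1,\ldots,\varepsilon_g\in\{\pm1\}$. For every divisor $D$ of degree $\sum_i\varepsilon_i$ there exist vertices $v_i\in\gamma_i$ such that
\[
D\sim\varepsilon_1v_1+\cdots+\varepsilon_gv_g .
\]
\end{theorem}

\begin{proof}
Write $u_{i,k}$ and $a_{i,k}$ for the vertices and the signed edges of $\gamma_i$. The divisor $\sum_i\varepsilon_iu_{i,0}-D$ has degree zero, so it equals $\partial z$ for some $z\in\Z^E$. Apply Lemma~\ref{real} to $z$, and write $t_i=k_i+x_i$ with $k_i\in\Z$ and $0\leq x_i<1$. By \eqref{eq:path} we have
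\[
\delta f=\Big(z+\sum_i\varepsilon_iP_{\gamma_i}(k_i)\Big)+\sum_ix_i\,\varepsilon_ia_{i,k_i}.
\]
The term in parentheses belongs to $\Z^E$, and each $\varepsilon_ia_{i,k_i}$ is an edge or the negative of an edge. By Lemma~\ref{rounding} and by \eqref{eq:path} again, there exist $F\in\Z^V$ and $y_i\in\{0,1\}$ such that
\[
\delta F=z+\sum_i\varepsilon_iP_{\gamma_i}(k_i+y_i).
\]
Set $v_i=u_{i,k_i+y_i}$. Applying $\partial$ and using \eqref{eq:props}, we find
\[
\partial\delta F=\Big(\sum_i\varepsilon_iu_{i,0}-D\Big)+\sum_i\varepsilon_i(v_i-u_{i,0})=\sum_i\varepsilon_iv_i-D. \qedhere
\]
\end{proof}

\begin{corollary}\label{difference}
Let $G$ be a graph of genus $g$, and let $a,b\geq0$ be integers with $a+b\geq g$. Then every divisor of degree $a-b$ is equivalent to $E_1-E_2$, for some effective divisors $E_1$ and $E_2$ of degrees $a$ and $b$. In particular, $W_a(G)=\Pic^a(G)$ for $a\geq g$.
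\end{corollary}

\begin{proof}
Let $D$ have degree $a-b$. Choose integers $0\leq a'\leq a$ and $0\leq b'\leq b$ with $a'+b'=g$, and fix a vertex $v$. Apply Theorem~\ref{inversion}, with $a'$ positive and $b'$ negative signs, to the divisor $D-(a-a')v+(b-b')v$. It is equivalent to $E_1'-E_2'$, with $E_1'$ and $E_2'$ effective of degrees $a'$ and $b'$. Now take $E_1=E_1'+(a-a')v$ and $E_2=E_2'+(b-b')v$. The last assertion is the case $b=0$.
\end{proof}

\begin{example}
Take $a=b=\lceil g/2\rceil$. We find that every element of the finite group $\Pic^0(G)$ is a sum of $\lceil g/2\rceil$ classes of the form $[u-v]$, however many vertices $G$ has.
\end{example}

\begin{remark}\label{rem:sharp}
The hypothesis $a+b\geq g$ cannot be weakened for any homeomorphism type of graph. Let $G_N$ be obtained from $G$ by replacing each edge with a path of $N$ edges. A spanning tree of $G$ omits $g$ edges, so $|\Pic^d(G_N)|=N^g|\Pic^d(G)|$. On the other hand, $G_N$ has $O(N^{a+b})$ pairs of effective divisors of degrees $a$ and $b$. If $a+b<g$, the conclusion of Corollary~\ref{difference} thus fails on $G_N$ for all large $N$.
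\end{remark}

\section{Intersections of effective loci}\label{sec:intersect}

In this section we prove Theorem~\ref{introintersect}. We do not apply Lemma~\ref{rounding} to three translates at once, since one moving point would then occur in two equations, which could ask for different roundings. Instead we show that the intersection of two translates contains a translate of a smaller effective locus, and we iterate. We fix a graph $G$ of genus $g$ and write $W_e$ for $W_e(G)$.

\begin{lemma}\label{merge}
Let $X_1,X_2\subseteq\Pic^d(G)$ be translates of $W_{e_1}$ and $W_{e_2}$, where $0\leq e_1,e_2\leq g$ and $e_1+e_2\geq g$. Then $X_1\cap X_2$ contains a translate of $W_s$, for
\[
s=\left\lfloor\frac{e_1+e_2-g}{2}\right\rfloor .
\]
\end{lemma}

\begin{proof}
Write $X_i=[A_i]+W_{e_i}$, so that $A_2-A_1$ has degree $e_1-e_2$. The integers $e_1-s$ and $e_2-s$ are nonnegative because $e_1,e_2\leq g$, and their sum is at least $g$. By Corollary~\ref{difference}, there are effective divisors $E_i$ of degree $e_i-s$ such that $A_2-A_1\sim E_1-E_2$. Put $A=A_1+E_1\sim A_2+E_2$. For $i=1,2$ we then have
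\[
[A]+W_s=[A_i]+[E_i]+W_s\subseteq[A_i]+W_{e_i}. \qedhere
\]
\end{proof}

Define weights by
\begin{equation}\label{eq:weights}
w_1=1,\qquad w_i=2^{i-2}\quad\text{for } i\geq2 .
\end{equation}
They are nondecreasing, and $w_1+\cdots+w_k=2^{k-1}$.

\begin{theorem}\label{intersect}
Let $k\geq1$, and let $X_1,\ldots,X_k\subseteq\Pic^d(G)$ be translates of $W_{g-c_1},\ldots,W_{g-c_k}$, where $0\leq c_i\leq g$. Suppose that
\[
N_k:=g-\sum_{i=1}^kw_ic_i\geq0 .
\]
Then $X_1\cap\cdots\cap X_k$ contains a translate of $W_{s_k}$, where $s_k=\lfloor N_k/2^{k-1}\rfloor$. In particular, it is nonempty.
\end{theorem}

\begin{proof}
We argue by induction on $k$. For $k=1$ there is nothing to prove.

Let $k\geq2$. We have $N_{k-1}=N_k+2^{k-2}c_k\geq0$. By induction, $X_1\cap\cdots\cap X_{k-1}$ contains a translate $Y$ of $W_{s_{k-1}}$, and $0\leq s_{k-1}\leq g$. Moreover,
\[
s_{k-1}+(g-c_k)-g=\left\lfloor\frac{N_{k-1}}{2^{k-2}}\right\rfloor-c_k=\left\lfloor\frac{N_k}{2^{k-2}}\right\rfloor\geq0 .
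\]
Lemma~\ref{merge} therefore applies to $Y$ and $X_k$. It shows that $Y\cap X_k$ contains a translate of $W_s$, with
\[
s=\left\lfloor\frac12\left\lfloor\frac{N_k}{2^{k-2}}\right\rfloor\right\rfloor=\left\lfloor\frac{N_k}{2^{k-1}}\right\rfloor=s_k. \qedhere
\]
\end{proof}

\section{From effective loci to divisors of positive rank}\label{sec:gonality}

This section contains the proof of Theorem~\ref{mainthm}, in three steps. We first find a central piece of the graph (Lemma~\ref{centroid}). We then use Theorem~\ref{intersect} on that piece to give a numerical criterion for the existence of a divisor of positive rank (Proposition~\ref{criterion}). Finally we verify the criterion. Throughout, $G$ is a graph of genus $g$.

\subsection{First part: a core with small branches}

\begin{definition}\label{def:core}
A \textbf{core decomposition} of $G$ consists of connected subgraphs $H,B_1,\ldots,B_m$ with union $G$, such that
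\begin{enumerate}
\item each $B_i$ has exactly one vertex $v_i$ in common with $H$;
\item for $i\neq j$, the graphs $B_i$ and $B_j$ have no common vertex outside $H$.
\end{enumerate}
We call $H$ the \textbf{core} and the $B_i$ the \textbf{branches}. We denote their genera by $h$ and $g_i$.
\end{definition}

The core and the branches may be single vertices, and the $v_i$ need not be distinct. Every edge of $G$ belongs to exactly one of these subgraphs. Counting edges and vertices gives
\begin{equation}\label{eq:genus}
g=h+g_1+\cdots+g_m .
\end{equation}

\begin{lemma}\label{centroid}
The graph $G$ has a core decomposition with $g_i\leq g/2$ for all $i$, of one of the following two types:
\begin{enumerate}
\item $H$ is a single vertex;
\item $H$ is a block, and there is exactly one branch at each vertex of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the incidence tree of the vertices and the blocks of $G$. Give each block a weight equal to its genus, and each vertex weight $0$. The total weight is $g$.

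Removing an edge of $T$ leaves two components. If one of them has weight greater than $g/2$, direct the edge towards it, and otherwise leave the edge undirected. Since $T$ has fewer edges than nodes, some node $x$ has no outgoing edge. Then every component of $T\setminus\{x\}$ has weight at most $g/2$.

Let $H$ be the vertex or the block that corresponds to $x$. For each component of $T\setminus\{x\}$, take as a branch the union of the vertices and the blocks that occur in it. Because $T$ is a tree, this is a core decomposition of the stated type. The genus of each branch is the weight of the corresponding component.
\end{proof}

\subsection{Second part: a criterion on the core}

The next lemma is the usual gluing of divisors at a cut vertex (compare \cite{pflueger,PS}).

\begin{lemma}\label{glue}
Fix a core decomposition of $G$, and let $D$ be a divisor on $H$ of degree at least $h+1$. Suppose that, for every $i$, the divisor $D-(g_i+1)v_i$ is equivalent on $H$ to an effective divisor. Then $D$ has positive rank on $G$.
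\end{lemma}

\begin{proof}
An integer function $F$ on $V(H)$ extends to $G$ by taking the constant value $F(v_i)$ on each $B_i$. An integer function $F$ on $V(B_i)$ extends to $G$ by taking the constant value $F(v_i)$ outside $B_i$. In both cases $\delta F$ vanishes on all the added edges. Hence divisors that are equivalent on the core, or on a branch, are equivalent on $G$.

Let $v$ be a vertex of $G$. If $v\in H$, then $D-v$ has degree at least $h$, so it is equivalent on $H$ to an effective divisor by Corollary~\ref{difference}. If $v\in B_i$, write
\[
D-v=\big(D-(g_i+1)v_i\big)+\big((g_i+1)v_i-v\big).
\]
The first summand is equivalent on $H$ to an effective divisor by hypothesis. The second has degree $g_i$, so it is equivalent on $B_i$ to an effective divisor by Corollary~\ref{difference}.
\end{proof}

\begin{proposition}\label{criterion}
Fix a core decomposition of $G$, numbered so that $g_1\geq\cdots\geq g_m$. Let $n$ be an integer with $n\geq h$ and $n\geq g_i$ for all $i$. Put
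\[
c_i=h+g_i-n,
\]
and let $k\geq0$ be the number of indices with $c_i>0$. If
\begin{equation}\label{eq:criterion}
\sum_{i=1}^kw_ic_i\leq h,
\end{equation}
with the weights of \eqref{eq:weights}, then $\gon(G)\leq n+1$.
\end{proposition}

\begin{proof}
For each $i$, consider the set
\[
X_i=[(g_i+1)v_i]+W_{n-g_i}(H)\subseteq\Pic^{n+1}(H).
\]
If $i>k$, then $n-g_i\geq h$, and $X_i=\Pic^{n+1}(H)$ by Corollary~\ref{difference}. If $i\leq k$, then $X_i$ is a translate of $W_{h-c_i}(H)$, with $0<c_i\leq h$.

It follows that some class $[D]\in\Pic^{n+1}(H)$ belongs to every $X_i$. This is clear for $k=0$, and for $k\geq1$ it is Theorem~\ref{intersect} applied to $H$. Since $n+1\geq h+1$, Lemma~\ref{glue} shows that $D$ has positive rank on $G$.
\end{proof}

\subsection{Third part: the numerical estimate}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Choose a core decomposition as in Lemma~\ref{centroid}, numbered so that $g_1\geq\cdots\geq g_m$. We have $h\leq\beta$. Let $n$ be any integer with $n\geq g/2$ and $n\geq h$. Then $n\geq g_i$ for all $i$, and we define $c_i$ and $k$ as in Proposition~\ref{criterion}. By \eqref{eq:genus} and by the inequality $g\leq2n$,
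\begin{equation}\label{eq:sum}
\sum_{i=1}^kc_i\leq k(h-n)+(g-h)\leq(k-1)h-(k-2)n .
\end{equation}

We first observe that \eqref{eq:criterion} holds whenever $k\leq2$. For $k=0$ the sum is empty. For $k=1$ it says that $g_1\leq n$. For $k=2$ it is \eqref{eq:sum}.

To prove the general bound, take $n=\lceil\max(g/2,5\beta/4)\rceil$. We may assume $k\geq3$. Since $n\geq5h/4$, Inequality~\eqref{eq:sum} gives
\[
0<\sum_{i=1}^kc_i\leq(k-1)h-\frac54(k-2)h=\frac{6-k}{4}\,h .
\]
Hence $k\leq5$. The $c_i$ are nonincreasing and the $w_i$ are nondecreasing, so Chebyshev's sum inequality gives
\[
\sum_{i=1}^kw_ic_i\leq\frac1k\Big(\sum_{i=1}^kw_i\Big)\Big(\sum_{i=1}^kc_i\Big)\leq\frac{2^{k-1}(6-k)}{4k}\,h .
\]
For $k=3,4,5$ the coefficient of $h$ equals $1$, $1$ and $4/5$, respectively. Thus \eqref{eq:criterion} holds, and $\gon(G)\leq n+1$ by Proposition~\ref{criterion}. When $\beta\leq2g/5$ we have $n=\lceil g/2\rceil$, which is the bound of Conjecture~\ref{conj}.

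For the last assertion, suppose that $\beta\leq\lceil g/2\rceil$ and that no block contains more than two cut vertices. Take $n=\lceil g/2\rceil$. If $H$ is a vertex, then $h=0$ and $k=0$. If $H$ is a block, then $c_i>0$ implies $g_i>n-h\geq0$, so $v_i$ is a cut vertex of $G$. The $v_i$ are distinct, so $k\leq2$. In both cases \eqref{eq:criterion} holds, and $\gon(G)\leq\lceil g/2\rceil+1$.
\end{proof}

\begin{example}\label{ex:tight}
Let $H$ be any graph of genus $4t$, and attach any three graphs of genus $2t$ at three of its vertices. The result has genus $10t$. For $n=5t$ we find $c_1=c_2=c_3=t$, so \eqref{eq:criterion} is an equality and the gonality is at most $5t+1$. Equality also holds for a core of genus $8t$ with four branches of genus $3t$, and $n=10t$. In both cases the core has two fifths of the genus, and this is where the constant in Theorem~\ref{mainthm} comes from.
\end{example}

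\begin{remark}\label{rem:attained}
For every $g\geq3$, the bound $\lfloor(g+3)/2\rfloor$ is attained by a graph with $\beta\leq2g/5$. Take a chain of $g$ loops with integer lengths that are generic in the sense of \cite{CDPR}. By the main theorem of that paper, the associated metric graph has no divisor of positive rank and smaller degree. By \cite{HKN}, the rank of a divisor on a finite graph equals its rank on the associated metric graph, so the finite graph has none either.
\end{remark}

\section{Final remarks and open questions}

By Theorem~\ref{mainthm}, a counterexample to Conjecture~\ref{conj} must have a block that carries more than two fifths of its genus. Our argument meets two separate obstacles beyond this point. Between $2g/5$ and $g/2$, the only obstacle is the growth of the weights in Theorem~\ref{intersect}. Indeed, for $k\geq2$ and $n\geq h$, Inequality~\eqref{eq:sum} shows that the codimensions satisfy the classical condition $\sum c_i\leq h$. Above $\lceil g/2\rceil$, a divisor of the conjectured degree no longer has positive rank on the core for degree reasons, and Lemma~\ref{glue} does not apply.

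We end with three questions.

\begin{enumerate}
\item What is the supremum of the numbers $\kappa$ such that, on every graph of large genus $g$, any three translates of effective loci with $c_1+c_2+c_3\leq\kappa g$ have a common point? Theorem~\ref{intersect} and Remark~\ref{rem:sharp} place it between $3/4$ and $1$.

\item By Theorem~\ref{intersect}, any $\lfloor\log_2g\rfloor+1$ translates of the theta divisor $W_{g-1}(G)$ in $\Pic^d(G)$ have a common point. Does this remain true for a number of translates that is linear in $g$?

\item Is there an analogue of Theorem~\ref{mainthm} in which the blocks are replaced by the $3$-connected components of the graph?
\end{enumerate}

\end{document}
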